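\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{The angle criterion for soap films crossing in $\R^4$:\\ the non-parametric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F. Morgan conjectured that the union of two transverse planes in $\R^4$ is a minimal set in the sense of Almgren exactly when the sum of their characteristic angles is at least $2\pi/3$. We prove this criterion, for all angles, in the non-parametric setting, where each plane is replaced by the graph of an arbitrary compactly supported Lipschitz map into the other one. It follows from a sharp inequality between the excess area of two sheets and the area of their contact set. The same threshold governs the crossing of two minimal surfaces. We do not obtain the conjecture for arbitrary deformations: our inequality holds for them only with an error term, which measures the folding of the contact set.
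\end{abstract}

\section{Introduction}
\subsection{Presentation}
The area of a soap film is counted without multiplicity, so that two sheets may save area by sticking together. Following F. Almgren \cite{Almgren}, a closed 2-dimensional set $E\subset\R^n$ is called {\em minimal} if
\begin{equation}\label{minimal}
{\cal H}^2(f(E\cap B))\geq{\cal H}^2(E\cap B)
\end{equation}
for every ball $B$ and every {\em deformation} $f$ in $B$. By this we mean a Lipschitz map of $\R^n$ which sends $B$ into itself and is the identity outside a compact subset of $B$. The local structure of minimal sets is governed by the minimal cones. In $\R^3$ there are three of them \cite{Taylor}. In $\R^4$ the list is not known (see \cite{David}), and the simplest new candidate is the union $E=P_1\cup P_2$ of two planes meeting only at the origin.

Up to an isometry such a pair is described by its characteristic angles $0<\alpha_1\leq\alpha_2\leq\pi/2$. F. Morgan \cite{Morgan93} conjectured that $E$ is minimal if and only if
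\begin{equation}\label{angle}
\alpha_1+\alpha_2\geq\frac{2\pi}{3}.
\end{equation}
G. Lawlor \cite{Lawlor94} proved that this condition is necessary. X. Liang \cite{Liang} proved that $E$ is minimal when both angles are close enough to $\pi/2$, by a compactness argument which gives no explicit bound. We know of no published sufficiency result which reaches the threshold (\ref{angle}). In this paper we address four questions:
\begin{enumerate}
\item is (\ref{angle}) the right condition for the non-parametric problem?
\item how much area must two sheets spend in order to share a given area?
\item what happens when the planes are replaced by minimal surfaces?
\item which competitors remain to be excluded?
\end{enumerate}
Here is a summary of the answers.\\

(i) Since $\R^4=P_1\oplus P_2$, the non-parametric competitors are the {\em pairs of graphs}
\[
\Gamma_g:=\{q+g(q)\,/\,q\in P_1\},\qquad \Gamma_h:=\{p+h(p)\,/\,p\in P_2\},
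\]
where $g:P_1\to P_2$ and $h:P_2\to P_1$ are Lipschitz with compact support. No bound is imposed on their slopes, and the contact set $\Gamma_g\cap\Gamma_h$ may have infinitely many components. We also consider a class of parametric competitors. Let $\pi_1,\pi_2$ be the projections on the two factors of $P_1\oplus P_2$. A deformation $f$ is called {\em sense preserving} if, for $i=1,2$, the Jacobian determinant of $\pi_i\circ f:P_i\to P_i$ is nonnegative almost everywhere.

\begin{theo}\label{main}
The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\alpha_1+\alpha_2\geq2\pi/3$;
\item[(b)] ${\cal H}^2((\Gamma_g\cup\Gamma_h)\cap B)\geq{\cal H}^2(E\cap B)$ for every pair of graphs and every sufficiently large ball $B$ centered at $0$;
\item[(c)] inequality (\ref{minimal}) holds for every sense preserving deformation.
\end{enumerate}
\end{theo}

(ii) Theorem \ref{main} comes from an inequality which holds for all angles. Let $\Sigma_1,\Sigma_2$ be two sheets with the same boundaries as two discs $M_i\subset P_i$, and let $D:=\Sigma_1\cap\Sigma_2$. The sheets may have any topology and need not be orientable. Assume that almost every plane parallel to $P_1$ or to $P_2$ meets $D$ at most once. Writing $|\cdot|$ for the area, we show in Section 3 that
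\begin{equation}\label{sharp}
|\Sigma_1|+|\Sigma_2|-|M_1|-|M_2|\geq\left(2-2\cos\frac{\alpha_1+\alpha_2}{2}\right)|D|,
\end{equation}
and that the constant is optimal for every pair of angles.

The difficulty is that the two sheets can be glued with the same orientation on one part of $D$ and with opposite orientations on another part. For this reason a pair of closed forms cannot prove Theorem \ref{main} in the usual way, unless the planes are orthogonal (Paragraph 3.2). As in the theory of T. Lepage \cite{Lepage}, the forms which calibrate $P_i$ make up a family, in which the coefficient of the normal Jacobian is free. We use the whole family at once: its upper envelope where the sheet is alone, and its lower envelope on the contact set. A parity argument shows that the total correction has the right sign.

Projections and counting modulo 2 were used for unoriented surfaces by Morgan \cite{Morgan84}, and for minimal sets in \cite{Liang} and \cite{HLZ}. The calibrations below are those of R. Harvey and H.B. Lawson \cite{HL}. What we add is the use of the normal Jacobians with opposite signs on and off the contact set.\\

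(iii) The argument only needs two suitable maps into $\R^2$ for each sheet, and we present it in this form in Section 2. In Section 4 we construct such maps near a transverse crossing of two minimal surfaces. The crossing is then locally minimizing among pairs of graphs if $\alpha_1+\alpha_2>2\pi/3$, and it is not if $\alpha_1+\alpha_2<2\pi/3$.\\

(iv) Our results fall short of the full conjecture, since Almgren's definition also allows deformations which fold the sheets. For those we obtain (\ref{sharp}) only up to an explicit error term. In Section 5 we treat a further class of folded competitors and describe what is left.

\subsection{Notations}
We write $|A|:={\cal H}^2(A)$, and $\#A$ is the cardinal of $A$. Rectifiable sets are 2-dimensional, ${\cal H}^2$-measurable and of finite area. The letter $\xi$ always denotes a decomposable 2-vector of norm 1. For a smooth map $\phi=(\phi^1,\phi^2)$ from an open subset of $\R^4$ to $\R^2$ we set
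\[
J\phi(\xi):=|d\phi^1\wedge d\phi^2(\xi)|,\qquad N(A,\phi,y):=\#\left(A\cap\phi^{-1}(y)\right).
\]
On a rectifiable set $A$ the function $J\phi$ is evaluated on the approximate tangent plane. The area formula \cite[3.2.22]{Federer} then reads
\begin{equation}\label{area}
\int_AJ\phi\;d{\cal H}^2=\int_{\R^2}N(A,\phi,y)\,dy.
\end{equation}
We identify $\R^4$ with $\C^2$, with coordinates $z_j=x_j+iy_j$, in such a way that
\[
P_1=\R\times\R,\qquad P_2=e^{i\alpha_1}\R\times e^{i\alpha_2}\R.
\]
These descriptions orient the two planes. Lastly we set
\[
w:=2\cos\frac{\alpha_1+\alpha_2}{2},
\]
so that (\ref{angle}) is equivalent to $w\leq1$.

\section{Sheets and fields}
In this section $U$ is an open subset of $\R^4$, and $M$, $M_1$, $M_2$ are smooth compact discs embedded in $U$.

\subsection{Sheets}
\begin{defi}
A {\em sheet} spanning $\partial M$ is a rectifiable set $\Sigma$, relatively compact in $U$, such that for every smooth map $\phi:U\to\R^2$
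\begin{equation}\label{parity}
N(\Sigma,\phi,y)\equiv N(M,\phi,y)\pmod 2\quad\hbox{for almost every }y\in\R^2.
\end{equation}
\end{defi}

\begin{lemm}\label{odd}
Let $f:M\to U$ be a Lipschitz map which is the identity on $\partial M$. Then the set $\Sigma\subset f(M)$ of points having a finite and odd number of preimages is a sheet spanning $\partial M$.
\end{lemm}
{\em Proof} --- The multiplicity function of $f$ is measurable \cite[2.10.10]{Federer}, so $\Sigma$ is rectifiable. The Lipschitz maps $\phi\circ f$ and $\phi_{|M}$ agree on $\partial M$. They therefore have the same degree at each point $y$ outside the null set $\phi(\partial M)$. For almost every $y$ both maps have finitely many preimages of $y$, and each preimage contributes $\pm1$ to the degree. So the two numbers of preimages have the same parity. Now group the points of $(\phi\circ f)^{-1}(y)$ according to their image by $f$. The groups of odd cardinal correspond to the points of $\Sigma\cap\phi^{-1}(y)$, which gives (\ref{parity}).\bbox

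\subsection{Fields and their weight}
\begin{defi}
A {\em field} for $M$ is a pair of smooth maps $\rho,v:U\to\R^2$ such that
\begin{itemize}
\item the restriction of $\rho$ to $M$ is an area preserving embedding,
\item $v=0$ on $M$,
\item $J\rho(\xi)+Jv(\xi)\leq1$ at each point of $U$ and for each $\xi$.
\end{itemize}
Two fields $(\rho_1,v_1)$ and $(\rho_2,v_2)$, for $M_1$ and $M_2$ respectively, have {\em weight at most $c$} if, at each point of $U$ and for each $\xi$,
\begin{equation}\label{weight}
J\rho_1(\xi)-Jv_1(\xi)+J\rho_2(\xi)-Jv_2(\xi)\leq c.
\end{equation}
\end{defi}
For $v=0$ this is essentially the notion of field of C. Carath\'eodory \cite{Caratheodory}. Given two fields, we define the {\em folding} of a rectifiable set $D$, relatively compact in $U$, to be
\[
{\cal F}(D):={\cal F}_1(D)+{\cal F}_2(D),\qquad
{\cal F}_i(D):=\int_{\R^2}2\left\lfloor\frac{N(D,v_i,y)}{2}\right\rfloor dy.
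\]
It vanishes if and only if almost every level set of $v_1$ and of $v_2$ meets $D$ at most once.

\subsection{The comparison theorem}
\begin{theo}\label{comparison}
Assume that $M_1$ and $M_2$ have fields of weight at most $c$. Let $\Sigma_i$ be a sheet spanning $\partial M_i$, for $i=1,2$, and let $D:=\Sigma_1\cap\Sigma_2$. Then
\begin{equation}\label{comp}
|\Sigma_1\setminus D|+|\Sigma_2\setminus D|+c\,|D|\geq|M_1|+|M_2|-{\cal F}(D).
\end{equation}
\end{theo}
{\em Proof} --- Set $S_i:=\Sigma_i\setminus D$.

{\em Step 1} --- By (\ref{parity}), almost every point of $\rho_i(M_i)$ has an odd number of preimages in $\Sigma_i$, hence at least one. So (\ref{area}) gives
\begin{equation}\label{step1}
|M_i|\leq\int_{S_i}J\rho_i+\int_DJ\rho_i.
\end{equation}

{\em Step 2} --- Since $v_i(M_i)=\{0\}$, relation (\ref{parity}) shows that $N(S_i,v_i,y)+N(D,v_i,y)$ is even for almost every $y$. A level set which meets $D$ an odd number of times must therefore meet $S_i$. In other words
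\[
N(S_i,v_i,y)\geq N(D,v_i,y)-2\left\lfloor\frac{N(D,v_i,y)}{2}\right\rfloor.
\]
Integrating in $y$ we obtain
\begin{equation}\label{step2}
\int_{S_i}Jv_i\geq\int_DJv_i-{\cal F}_i(D).
\end{equation}

{\em Conclusion} --- In (\ref{step1}) we use $J\rho_i\leq1-Jv_i$ on $S_i$, and then (\ref{step2}):
\[
|M_i|\leq|S_i|+\int_D(J\rho_i-Jv_i)+{\cal F}_i(D).
\]
Almost everywhere on $D$ the approximate tangent planes of $\Sigma_1$, $\Sigma_2$ and $D$ coincide. Hence we may add the two inequalities and apply (\ref{weight}).\bbox

\noindent Note that, if $c\leq1$, the left hand side of (\ref{comp}) is at most $|\Sigma_1\cup\Sigma_2|$.

\section{The case of two planes}
\subsection{The linear fields}
We take $U=\R^4$, and $M_i$ is a disc of $P_i$. Define
\[
\rho_1+iv_1:=(z_1,z_2),\qquad\rho_2+iv_2:=(e^{-i\alpha_1}z_1,e^{-i\alpha_2}z_2).
\]
Thus $\rho_i$ and $v_i$ are orthonormal coordinates on $P_i$ and $P_i^\perp$, and the level sets of $v_i$ are the planes parallel to $P_i$. Let $\tau_i:=d\rho_i^1\wedge d\rho_i^2$ and $\nu_i:=dv_i^1\wedge dv_i^2$.

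\begin{lemm}\label{algebra}
For each $\xi$ we have
\begin{equation}\label{alg1}
|\tau_i(\xi)|+|\nu_i(\xi)|\leq1\qquad(i=1,2),
\end{equation}
\begin{equation}\label{alg2}
|\tau_1(\xi)|-|\nu_1(\xi)|+|\tau_2(\xi)|-|\nu_2(\xi)|\leq w.
\end{equation}
Hence $(\rho_1,v_1)$ and $(\rho_2,v_2)$ are fields of weight at most $w$.
\end{lemm}
{\em Proof} --- Let $a:=dz_1\wedge dz_2(\xi)$ and $b:=dz_1\wedge d\bar z_2(\xi)$. Each of these numbers is the determinant of two unit vectors of $\C^2$, so $|a|,|b|\leq1$. Omitting $\xi$ from the notation, we have
\[
\begin{array}{ll}
\tau_1-\nu_1={\rm Re}\,a,\qquad&\tau_2-\nu_2={\rm Re}\left(e^{-i(\alpha_1+\alpha_2)}a\right),\\[1mm]
\tau_1+\nu_1={\rm Re}\,b,&\tau_2+\nu_2={\rm Re}\left(e^{i(\alpha_2-\alpha_1)}b\right).
\end{array}
\]
This proves (\ref{alg1}). It also gives
\begin{equation}\label{plus}
|(\tau_1-\nu_1)+(\tau_2-\nu_2)|\leq\left|1+e^{-i(\alpha_1+\alpha_2)}\right|=w,
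\end{equation}
\begin{equation}\label{minus}
|(\tau_1+\nu_1)-(\tau_2+\nu_2)|\leq2\sin\frac{\alpha_2-\alpha_1}{2}\leq w.
\end{equation}
The last inequality holds because $\frac{\alpha_2-\alpha_1}{2}\leq\frac\pi2-\frac{\alpha_1+\alpha_2}{2}$.

If $\tau_1\tau_2\geq0$, the left hand side of (\ref{alg2}) is at most $|\tau_1+\tau_2|-|\nu_1+\nu_2|$, and we conclude by (\ref{plus}). If $\tau_1\tau_2<0$, it is at most $|\tau_1-\tau_2|-|\nu_1-\nu_2|$, and we conclude by (\ref{minus}).\bbox

Theorem \ref{comparison} now yields the following.

\begin{theo}\label{planes}
For any sheets $\Sigma_1,\Sigma_2$ spanning $\partial M_1,\partial M_2$, with contact set $D$,
\[
|\Sigma_1|+|\Sigma_2|-|M_1|-|M_2|\geq(2-w)|D|-{\cal F}(D).
\]
In particular (\ref{sharp}) holds if almost every plane parallel to $P_1$ or to $P_2$ meets $D$ at most once.
\end{theo}

\subsection{The angle condition is sufficient}
We prove that (a) implies (b) and (c) in Theorem \ref{main}. Since $w\leq1$, it is enough to find in each competitor two sheets with ${\cal F}(D)=0$.

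Consider a pair of graphs. Let $B$ be so large that both graphs differ from their planes only inside $B$, and set $M_i:=P_i\cap\overline B$. By Lemma \ref{odd}, $\Sigma_1:=\Gamma_g\cap\overline B$ and $\Sigma_2:=\Gamma_h\cap\overline B$ are sheets. A plane parallel to $P_2$ meets $\Gamma_g$ exactly once, and a plane parallel to $P_1$ meets $\Gamma_h$ exactly once. So ${\cal F}(D)=0$, which proves (b).

Consider next a sense preserving deformation $f$ in $B$. Enlarging $B$ does not affect (\ref{minimal}), so we may assume that it is centered at $0$. Set again $M_i:=P_i\cap\overline B$, and let $\Sigma_i\subset f(M_i)$ be given by Lemma \ref{odd}. The map $\pi_1\circ f:M_1\to P_1$ is the identity on $\partial M_1$, so its degree is $0$ or $1$ at each point off $\partial M_1$. Its Jacobian determinant is nonnegative, hence almost every point has at most one preimage. Thus almost every plane parallel to $P_2$ meets $f(M_1)$, and therefore $D$, at most once. The same holds with the indices exchanged. This proves (c).\bbox

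\noindent{\bf Example 1} --- {\em Both orientations occur --- Identify each $P_i$ with $\C$ by means of $\rho_i$. Let $g=h$ be a compactly supported Lipschitz map with $g(t)=t$ for $|t-2|\leq1$ and $g(t)=\bar t$ for $|t+2|\leq1$. The two graphs then share two elliptic discs. Their orientations agree on the first one and are opposite on the second one.}\\

\noindent{\bf Remark} --- To handle such competitors by calibrations, in the manner of \cite{LM94}, one would ask for closed forms $\varphi_i$ calibrating $P_i$ such that both $\varphi_1+\varphi_2$ and $\varphi_1-\varphi_2$ have comass at most 1. Then $\varphi_1$ would vanish on $P_2$ and $\varphi_2$ on $P_1$, so both currents $P_1\pm P_2$ would be calibrated. But a pair of oriented planes in $\R^4$ minimizes mass only if both are complex for one orthogonal complex structure \cite{Morgan82}. For the two signs this gives $\alpha_1=\alpha_2$ and $\alpha_1+\alpha_2=\pi$, so the planes would be orthogonal.

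\subsection{The constants are optimal}
The idea of joining the two planes by two minimal half-necks attached to a flat disc is Lawlor's \cite{Lawlor94}. We need to know that such a competitor can be chosen among pairs of graphs, so we give the construction in full.

\begin{prop}\label{neck}
There is a constant $A>0$ with the following property. For every $\varepsilon>0$ there is a pair of graphs, with $g(0)=h(0)=0$, whose contact set has area at least $A$, and such that for all large balls $B$ centered at $0$
\[
|\Gamma_g\cap B|+|\Gamma_h\cap B|-|E\cap B|\leq(2-w)A+\varepsilon.
\]
\end{prop}
{\em Proof} --- {\em Step 1 --- A complete sheet.} Let $\theta_j:=\alpha_j/2\in(0,\pi/4]$ and
\[
k_1=-k_2:=\frac{\tan\theta_2-\tan\theta_1}{\tan\theta_2+\tan\theta_1}\in[0,1),\qquad
m:=(1+k_1)\tan\theta_1=(1+k_2)\tan\theta_2.
\]
For $t=t_1+it_2\in\C$ put $\lambda(t):=\min(1,|t|^{-2})$. Consider the surface $\Gamma$ parametrized and oriented by
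\[
x_j=(1+k_j\lambda(t))\,t_j,\qquad y_j=m\,\lambda(t)\,t_j\qquad(j=1,2).
\]
The part $|t|\leq1$ is an elliptic disc $\Delta$ in the plane $Q:=e^{i\theta_1}\R\times e^{i\theta_2}\R$. We set $A:=|\Delta|$. On the unit tangent 2-vector of $\Delta$, the form $\varphi:=\tau_1-\nu_1$ takes the value $\cos(\theta_1+\theta_2)=w/2$.

On the part $|t|>1$ we have
\[
x_1+ix_2=t+\frac{k_1}{t},\qquad y_1-iy_2=\frac mt.
\]
This is a holomorphic curve for the complex coordinates $(x_1+ix_2,\,y_1-iy_2)$, whose K\"ahler form is $\varphi$. So $\varphi$ takes the value $1$ there.\\

{\em Step 2 --- $\Gamma$ is a graph.} The projection $\pi_1$ has components $x_j-y_j\cot\alpha_j$. On $\Gamma$ these are equal to $t_j+c_j\lambda(t)t_j$, where $c_j:=k_j-m\cot\alpha_j$. We compute
\[
1+c_j=(1+k_j)(1-\tan\theta_j\cot2\theta_j)=(1+k_j)\,\frac{1+\tan^2\theta_j}{2}\in(0,2),
\]
so that $|c_j|<1$. The map $t\mapsto\lambda(t)t$ is the identity in the unit disc and the inversion outside it, hence it is 1-Lipschitz. Thus, in the parameter $t$, $\pi_1$ is the sum of the identity and of a strict contraction. It is therefore an orientation preserving bi-Lipschitz homeomorphism of the plane. We deduce that $\Gamma$ is the graph of a Lipschitz map $g_\infty:P_1\to P_2$ with $g_\infty(0)=0$. Moreover $g_\infty(q)=O(|q|^{-1})$ and $dg_\infty(q)=O(|q|^{-2})$ at infinity.\\

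{\em Step 3 --- Truncation.} Let $\chi$ be a smooth function on $P_1$, equal to $1$ for $|q|\leq1$ and to $0$ for $|q|\geq2$. For large $R$ set $g(q):=\chi(q/R)g_\infty(q)$. By Stokes' theorem, for large $B$,
\[
|\Gamma_g\cap B|-|P_1\cap B|=\int_{\Gamma_g}(1-\varphi(\xi))\,d{\cal H}^2.
\]
The integrand vanishes except on $\Delta$ and above the annulus $R\leq|q|\leq2R$. Above this annulus the tangent plane is at distance $O(R^{-2})$ from $P_1$. The smooth function $1-\varphi$ on the Grassmannian attains its minimum $0$ at $P_1$, so there the integrand is $O(R^{-4})$. Hence
\[
|\Gamma_g\cap B|-|P_1\cap B|=(1-w/2)A+O(R^{-2}).
\]
The isometry $(z_1,z_2)\mapsto(e^{i\alpha_1}\bar z_1,e^{i\alpha_2}\bar z_2)$ exchanges $P_1$ and $P_2$ and fixes $Q$ pointwise. We let $\Gamma_h$ be the image of $\Gamma_g$ by this isometry. It contains $\Delta$, and the result follows.\bbox

\noindent Letting $\varepsilon$ tend to $0$, we see that the constant $2-w$ in (\ref{sharp}) cannot be increased.\\

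\noindent{\em End of the proof of Theorem \ref{main}} --- Suppose that (a) fails, so that $w>1$. For small $\varepsilon$ the graphs of Proposition \ref{neck} satisfy
\[
|(\Gamma_g\cup\Gamma_h)\cap B|-|E\cap B|\leq(1-w)A+\varepsilon<0,
\]
so (b) fails. Let $\psi$ be a smooth compactly supported function on $\R^4$, equal to $1$ on the supports of $g$ and $h$. Then
\[
f(x):=x+\psi(x)\left(g(\pi_1x)+h(\pi_2x)\right)
\]
is a deformation in any large ball. Since $g(0)=h(0)=0$, it sends $E$ onto $\Gamma_g\cup\Gamma_h$, and $\pi_i\circ f$ is the identity on $P_i$. So (c) fails as well.\bbox

\section{Crossings of minimal surfaces}
\subsection{A field around a minimal surface}
Let ${\cal S}\subset\R^4$ be a smooth embedded surface through $0$ with zero mean curvature. Choose an area preserving local parametrization $u\mapsto X(u)$ with $X(0)=0$, and an orthonormal normal frame $(n_1,n_2)$. The map
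\[
(u,v)\longmapsto x=X(u)+v^1n_1(u)+v^2n_2(u)
\]
defines coordinates $(u,v)$ near $0$ in $\R^4$. We shall bend the normal slices $u=\hbox{constant}$. This is a standard way of proving local minimality (see \cite{LM96}); the point here is to leave room for the normal Jacobian.

\begin{lemm}\label{curved}
For each $\varepsilon\in(0,1)$ there is a $\kappa\geq1$ such that $\rho:=(1-\kappa|v|^2)u$ satisfies
\[
J\rho(\xi)+(1-\varepsilon)Jv(\xi)\leq1\qquad\hbox{for all }\xi
\]
in some neighbourhood of $0$.
\end{lemm}
{\em Proof} --- We work in a fixed small neighbourhood of $0$, at points where $\kappa(|u|+|v|)\leq1/2$. None of the constants below depends on $\kappa$.

Let $(e_1,e_2)$ be an oriented orthonormal tangent frame of ${\cal S}$. The forms $\beta^k:=\langle dx,e_k(u)\rangle$ and $\eta^k:=\langle dx,n_k(u)\rangle$ make an orthonormal coframe of $\R^4$. The $\beta^k$'s span the same space as the $du^k$'s, and $\eta^k-dv^k$ is a combination of the $du^l$'s with coefficients $O(|v|)$. The shape operator $A_v$ has zero trace, so
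\[
\beta^1\wedge\beta^2=\det(I-A_v)\,du^1\wedge du^2=\left(1+O(|v|^2)\right)du^1\wedge du^2.
\]
On the other hand
\[
d\rho^1\wedge d\rho^2=(1-\kappa|v|^2)^2du^1\wedge du^2+\kappa(1-\kappa|v|^2)\,d|v|^2\wedge(u^2du^1-u^1du^2).
\]
Hence
\begin{align*}
d\rho^1\wedge d\rho^2&=\left(1-2\kappa|v|^2+O(|v|^2)\right)\beta^1\wedge\beta^2+\sum_{k,l}O(|v|)\,\beta^k\wedge\eta^l,\\
dv^1\wedge dv^2&=\eta^1\wedge\eta^2+O(|v|^2)\,\beta^1\wedge\beta^2+\sum_{k,l}O(|v|)\,\beta^k\wedge\eta^l.
\end{align*}
Write $|\beta^1\wedge\beta^2(\xi)|=1-s$. Inequality (\ref{alg1}) holds in any orthonormal coframe, so $|\eta^1\wedge\eta^2(\xi)|\leq s$. Since $\xi$ has norm 1, we also have $|\beta^k\wedge\eta^l(\xi)|\leq\sqrt{2s}$. Thus, for some constant $C\geq2$,
\begin{align*}
J\rho+(1-\varepsilon)Jv&\leq(1-2\kappa|v|^2)(1-s)+(1-\varepsilon)s+C|v|\sqrt s+C|v|^2\\
&\leq1-\left(\frac\varepsilon2-2\kappa|v|^2\right)s-\left(2\kappa-C-\frac{C^2}{2\varepsilon}\right)|v|^2.
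\end{align*}
It suffices to take $2\kappa=C+C^2/(2\varepsilon)$, and then to restrict to $4\kappa|v|^2\leq\varepsilon$.\bbox

\subsection{The local criterion}
Let ${\cal S}_1,{\cal S}_2$ be two such surfaces, with transverse tangent planes $P_1,P_2$ at $0$. Denote by $(u_i,v_i)$ the corresponding coordinates. Let $\Phi(x)$ be the point whose orthogonal projection on $P_i^\perp$ has coordinates $v_i(x)$ in the normal frame at $0$, for $i=1,2$. Then $\Phi(0)=0$ and $d\Phi_0$ is the identity, and near $0$ the diffeomorphism $\Phi$ sends ${\cal S}_i$ onto $P_i$.

We call {\em pair of graphs over} $({\cal S}_1,{\cal S}_2)$ the image by $\Phi^{-1}$ of a pair of graphs which differs from $(P_1,P_2)$ only near $0$.

\begin{theo}
(i) If $\alpha_1+\alpha_2>2\pi/3$, there is a ball $B$ centered at $0$ in which ${\cal S}_1\cup{\cal S}_2$ has the least area among all unions of pairs of graphs which differ from $({\cal S}_1,{\cal S}_2)$ only in a compact subset of $B$.\\
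(ii) If $\alpha_1+\alpha_2<2\pi/3$, there is no such ball.
\end{theo}
{\em Proof} --- (i) Choose $\varepsilon>0$ with $w+3\varepsilon\leq1$. By Lemma \ref{curved} we have fields $(\rho_i,\sqrt{1-\varepsilon}\,v_i)$ for small discs of ${\cal S}_i$. At the origin the left hand side of (\ref{weight}) is
\[
\sum_{i=1}^2\left(|\tau_i(\xi)|-(1-\varepsilon)|\nu_i(\xi)|\right)\leq w+2\varepsilon,
\]
by Lemma \ref{algebra}. By continuity and the compactness of the Grassmannian, the fields have weight at most $1$ in some neighbourhood $U$ of $0$. Take $B$ so small that $\overline B\subset U$ and that each $M_i:={\cal S}_i\cap\overline B$ is a disc. By Lemma \ref{odd} the two graphs give sheets spanning $\partial M_1$ and $\partial M_2$. Moreover $v_2$ is injective on the first one and $v_1$ on the second one. Thus ${\cal F}(D)=0$, and Theorem \ref{comparison} applies.

(ii) By Theorem \ref{main} there is a pair of graphs whose union has less area than $E$, by some amount $\delta>0$. Dilate it by a small factor $r$. The gain becomes $\delta r^2$, and the modification takes place in a ball of radius $O(r)$. In this ball $\Phi^{-1}$ changes areas by a factor $1+O(r)$. The gain after applying $\Phi^{-1}$ is therefore $\delta r^2+O(r^3)$, which is positive for small $r$.\bbox

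\section{Folded competitors}
We return to the two planes and to the notations of Paragraph 3.1. When the sheets are oriented, only one kind of folding matters.

Let $T_i$ be a compactly supported integral current of multiplicity one, with the same oriented boundary as $M_i$. Denote by $\Sigma_i$ its carrier and by $\xi_i$ its orientation. Up to a null set, $D=\Sigma_1\cap\Sigma_2$ is the union of $D_+:=\{\xi_1=\xi_2\}$ and $D_-:=\{\xi_1=-\xi_2\}$.

\begin{prop}
Assume that, among the planes parallel to $P_1$ or to $P_2$, those which meet both $D_+$ and $D_-$ form a null set. Then (\ref{sharp}) holds.
\end{prop}
{\em Proof} --- Fix $i$ and let $S_i:=\Sigma_i\setminus D$. For $y\in\R^2$, count the points of $v_i^{-1}(y)$ in $S_i$, $D_+$ and $D_-$ with the sign of $\nu_i(\xi_i)$. Call the results $s(y)$, $d_+(y)$ and $d_-(y)$. The image of $T_i$ by $v_i$ is a compactly supported 2-cycle of $\R^2$, hence it is zero. So $s+d_++d_-=0$ almost everywhere. By assumption $d_+d_-=0$ almost everywhere, and therefore $|s|=|d_+-d_-|$. The area formula gives
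\[
\int_{S_i}|\nu_i(\xi_i)|\geq\int_{D_+}\nu_i(\xi_i)-\int_{D_-}\nu_i(\xi_i).
\]
Using Stokes' theorem and (\ref{alg1}) we deduce
\[
|M_i|=\int_{\Sigma_i}\tau_i(\xi_i)\leq|S_i|+\int_{D_+}(\tau_i-\nu_i)(\xi_i)+\int_{D_-}(\tau_i+\nu_i)(\xi_i).
\]
We add these two inequalities, and use (\ref{plus}) on $D_+$ and (\ref{minus}) on $D_-$.\bbox

\noindent This covers in particular two oriented sheets of any genus glued along a single disc. If (\ref{angle}) holds, two sheets of multiplicity one can therefore beat $E$ only if they are glued with both orientations, and if the projections of $D_+$ and $D_-$ along one of the two planes overlap in a set of positive area. We have not been able to exclude such competitors, and for arbitrary deformations Morgan's conjecture is left open here.

\end{document}
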